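\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{center}
{\Large\bf Mass Renormalization in String Theory:\\[1ex] Completeness of the Poles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{\bf Abstract}\bigskip

Pius, Rudra and Sen argued, under three genericity assumptions, that the poles in the S-matrix of massless, BPS and special string states lie at the renormalized physical masses. One assumption is that every physical state couples to such external states. We prove this for closed bosonic, type II and heterotic strings in flat space and on tori, and we dispense with the other two. The key step is to show that any massive state with both left and right moving excitations can emit a massless particle and drop by one level. In the ten dimensional theories it follows that the renormalized masses at level $\alpha' m^2=4r$, counted with multiplicity, are exactly the zeroes of the inverse determinant of a finite matrix of $(2r+2)$-point massless amplitudes. For the spinor class of the SO(32) heterotic string two of the external states must be massive spinors. It also follows that every massive state of these theories has a strictly positive one loop width, with the single exception of the lightest SO(32) spinor multiplet.

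\newpage
\tableofcontents

\section{Introduction}\label{sintro}

The renormalized mass of a general closed string state is by now a well defined quantity. Pius, Rudra and Sen defined it first for `special' states, which symmetry prevents from mixing with unphysical states \cite{special}, and then for general states \cite{general}. In \cite{general} they also argued that these masses do not depend on the choice of local coordinates, and that they give the poles in the S-matrix of massless, BPS and special states. Their all order argument rests on three assumptions.
\begin{enumerate}
\item[(a)] The degeneracy between physical and unphysical masses is lifted at one loop.
\item[(b)] Every physical state has a non-zero tree amplitude with some set of massless, BPS or special states.
\item[(c)] Every unphysical mass depends on the choice of local coordinates.
\end{enumerate}

Sen later constructed a gauge invariant one particle irreducible (1PI) effective action \cite{sen1PI,senR,senSUSY}. It gives a direct proof that the physical masses are independent of the local coordinates, it includes the Ramond sector, and it leads to the cancellation of unphysical states from unitarity cuts \cite{senU}. These works bypass assumption (b) but do not prove it. Thus they do not tell us whether a given physical mass occurs as a pole. This is a real question. The massless four point amplitude of type II theory sees only a few representations of the little group, and when several states of one spin contribute, its one loop term gives only an average of their mass shifts \cite{summing}. The number of states grows exponentially with the mass, and one has to exclude the possibility that some linear combination decouples at every multiplicity.

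The same difficulty affects the widths. All massive states of ten dimensional type II theory are expected to be unstable, and this is stated for example in \cite{CIR}. Decay rates have been computed for level averages \cite{AR,CIR,iengo,KM}, for particular families of states \cite{IR,CIR,BFG}, at the first massive level \cite{senloop}, and recently for blocks of the mixing matrix \cite{das}. We know of no earlier argument that covers every linear combination of states at every level.

Our goal is to settle both questions. We shall obtain the following results.
\begin{enumerate}
\item A massive state with both left and right moving excitations can always emit one massless particle and drop by exactly one level. This holds for type II, heterotic and bosonic strings in flat space and on tori, and for the bosonic string with any compact unitary internal CFT, provided at least four dimensions are non-compact.
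\item Assumption (b) holds in flat space and on tori.\footnote{We count the superpartners of a special state as special, since supersymmetry gives them the same mass.} In flat space a state with $\alpha' m^2=4r>0$ couples to $r+1$ massless states. The only exception is the spinor class of the SO(32) heterotic string, for which one external state must be a spinor from the lightest multiplet.
\item In these backgrounds, and without assumptions (a) and (c), the poles of the S-matrix near a given mass level are \emph{exactly} the renormalized physical masses. All of them, with their multiplicities, are the zeroes of $1/\det\bG$ for a finite matrix $\bG$ of on-shell amplitudes.
\item In the four ten dimensional supersymmetric closed string theories every massive state has a strictly positive one loop width, except for the stable SO(32) spinor multiplet. In type II theory on a torus, with at least five non-compact dimensions, every non-BPS perturbative state has a strictly positive one loop width.
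\end{enumerate}
Results 1 and 2 concern tree amplitudes and result 4 concerns one loop. Result 3 holds to all orders in the perturbative framework of \cite{general,sen1PI}, whose inputs we list in \S\ref{sinput}.

The paper is organized as follows. In \S\ref{stoy} we use the gauge theory example of \cite{general} to separate what follows from gauge invariance from what does not. In \S\ref{sorg} we review the light-cone description of physical states and of their couplings to massless particles. Our main new argument is in \S\ref{sdecay}, where we prove result 1. In \S\ref{spoles} we deduce result 2 in flat space. In \S\ref{sall} we combine this with the Ward identities of string field theory to get results 3 and 4. Compactified theories are treated in \S\ref{sgen}.

\section{A field theory example}\label{stoy}

The model of \cite{general} is an abelian Higgs model with an extra charged scalar. In the rest frame, at energy $E$, the three modes $\Phi=(A_0,\phi_I,\chi_I)^T$ mix. Their corrected kinetic matrix can be written as $M=M_0-f^\dagger f$, where
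\be
M_0=\begin{pmatrix} m^2 & iEm & 0\\ -iEm & E^2 & 0\\ 0&0&E^2-m^2-\alpha\end{pmatrix},\qquad
f=\begin{pmatrix} iE & \beta-m & \gamma\end{pmatrix},
\ee
and $\alpha,\beta,\gamma$ are of one loop order. The gauge invariant part $M_0$ annihilates the pure gauge vector $\xi=(-iE,m,0)^T$. One has
\be
\det M=-(E^2-m^2+m\beta)^2\,(E^2-m^2-\alpha)\,.
\ee
The algorithm of \cite{general} block diagonalizes $M$ by a change of basis that involves $1/(\alpha+m\beta)$. This is why it needs assumption (a).

We can avoid this step by looking directly at an exchange amplitude $\ell M^{-1}J$. Gauge invariance requires $\ell\,\xi=0$ and $\xi^\dagger J=0$. Let $\Phi=M^{-1}J$. Multiplying $M\Phi=J$ by $\xi^\dagger$ gives $f\Phi=0$ at generic $E$, and hence $M_0\Phi=J$. Adding a multiple of $\xi$ to $\Phi$ changes neither this equation nor $\ell\,\Phi$, so we may set $\phi_I=0$. Solving for $A_0$ and $\chi_I$ we get
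\be\label{etoy}
\ell M^{-1}J=\frac{\ell_0J_0}{m^2}+\frac{\ell_\chi J_\chi}{E^2-m^2-\alpha}\,.
\ee
This holds even when $\alpha+m\beta=0$, and it has no unphysical pole. We shall repeat this elimination in string theory in \S\ref{selim}.

The physical pole, however, is present in \eqref{etoy} only if $\ell_\chi J_\chi\neq0$. Gauge invariance does not ensure this. For example, if the action is even in $\chi$ and no external state contains a $\chi$ particle, the pole is absent. To prove assumption (b) we therefore need information about the actual couplings of string theory.

\section{Organization of physical states and their couplings}\label{sorg}

This section reviews known results and fixes the notation.

\subsection{Physical states}\label{sstates}

We take $D+1\geq4$ non-compact dimensions and consider two classes of backgrounds:
\begin{enumerate}
\item[(i)] type II, heterotic or bosonic string theory in flat space or on a torus;
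\item[(ii)] bosonic string theory with an arbitrary compact unitary internal CFT.
\end{enumerate}
We use light-cone gauge with $x^\pm=(x^0\pm x^D)/\sqrt2$ \cite{GGRT,GSW}. Each chiral half of the string has bosonic oscillators $\alpha^I_n$. The index $I$ runs over the non-compact transverse directions $i=1,\dots,D-1$, and in case (i) also over all the compact bosons, including the lattice bosons of the heterotic string. A supersymmetric half has in addition the Green--Schwarz oscillators $S^a_n$. We denote $\alpha_n^I$ and $S^a_n$ collectively by $a^A_n$. If $L_n$ are the Virasoro generators of the full transverse theory, then
\be\label{ealg}
\begin{aligned}
&[\alpha^I_l,\alpha^J_n]=l\,\delta^{IJ}\delta_{l+n,0}\,, &&\{S^a_l,S^b_n\}=\delta^{ab}\delta_{l+n,0}\,,\\
&[\alpha_l^I,L_n]=l\,\alpha^I_{l+n}\,, &&[S_l^a,L_n]=\left(l+\tfrac n2\right)S^a_{l+n}\,.
\end{aligned}
\ee
In case (ii), $L_n$ includes the generator $L_n^{\rm int}$ of the internal CFT. In case (i) we set $L_n^{\rm int}=0$. Right movers carry a tilde.

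We divide the physical states into orthogonal \emph{sectors}, labelled by the internal momenta in case (i) and by an internal Virasoro primary in case (ii). At a given mass, the states of a sector form a finite dimensional space
\be
\HH_N\otimes\wt\HH_{\wt N}\,,
\ee
where $N$ is the total level of the left moving oscillators and internal Virasoro generators. Level matching fixes $N-\wt N$, and lowering both $N$ and $\wt N$ by one lowers $\alpha'm^2$ by 4. The \emph{lowest level} of a sector is the one with $N=0$ or $\wt N=0$. The space $\HH_0$ has dimension 1 for a bosonic half and 16 for a supersymmetric half.

\subsection{Rotation generators}\label{srot}

For a massive state at rest we have $\alpha_0^i=0$ in the non-compact directions, and the little group is ${\rm Spin}(D)$. The generators $J^{ij}$ are bilinear in the oscillators. The remaining generators follow from the light-cone expression for $J^{i-}$ \cite{GGRT,GSW}. They are
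\be\label{erot}
J^{iD}\ \propto\ E^i+\wt E^i\,,
\ee
with a non-zero constant of proportionality, where
\be\label{eE}
\begin{aligned}
E^i&=\sum_{n>0}\frac1n\left(\alpha^i_{-n}L_n-L_{-n}\alpha^i_n\right)+\sum_{n\in\mathbb Z}R^{iJ}_n\alpha^J_{-n}\,,\\
R_n^{IJ}&=\frac14\sum_{l\in\mathbb Z} S_{n-l}\gamma^{IJ}S_l\,,\qquad\quad [S_l,R_n^{IJ}]=\frac12\gamma^{IJ}S_{l+n}\,.
\end{aligned}
\ee
The term containing $R$ is absent in a bosonic half. The operator $E^i$ maps $\HH_N$ to itself.

Let $h$ be the left moving part of $J^{12}$, which we call the charge. Let $\zeta$ be the null vector $(e_1\pm ie_2)/\sqrt2$, so that $\zeta\cdot\bz=1$, and write $\alpha_n^\zeta=\zeta\cdot\alpha_n$, $E^\zeta=\zeta\cdot E$, and so on. We choose the sign so that $\alpha_n^\zeta$ and $E^\zeta$ raise $h$ by one. Then $\alpha_n^{\bz}$ and $E^{\bz}$ lower it by one. From now on the $a_n^A$ are taken in a basis of definite charge. This basis consists of $\alpha_n^\zeta$, $\alpha_n^{\bz}$, the neutral $\alpha_n^I$ with $I\neq1,2$, and the components of $S_n$ of charge $\pm\frac12$. The latter diagonalize $\gamma^{\zeta\bz}=\mp i\gamma^{12}$, whose eigenvalues are $\pm1$.

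\subsection{Emission and absorption of massless states}\label{semit}

Consider a massless particle moving along the $x^D$ axis, with momentum components $q^+=q^i=0$. Its light-cone vertex operator contains no transverse exponential, and it reduces to a product of one left moving and one right moving oscillator. The tree amplitude for a state $|\psi\rangle$ to emit this particle and become a state $|\chi\rangle$ that lies $n$ levels lower is a non-zero constant times
\be\label{eO}
\langle\chi|\,O_n^{AB}\,|\psi\rangle\,,\qquad O^{AB}_n=a_n^A\,\wt a_n^B\,.
\ee
Here $(A,B)$ labels the polarization and species of the emitted particle. Negative $n$ describes absorption. For bosons this is the construction of \cite{DDF}, and its closed string form is discussed in \cite{GW}. The Green--Schwarz vertices are given in \cite{GSW}. Formula \eqref{eO} underlies the computation of average emission spectra in \cite{AR,iengo,KM}.

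In case (i) the emitted particles are the massless states with zero internal momentum. In case (ii) they are the graviton, the two-form and the dilaton. To describe emission in any other direction we rotate the whole process, which replaces $|\psi\rangle$ in \eqref{eO} by $g|\psi\rangle$ with $g\in{\rm Spin}(D)$. Both the $O_n^{AB}$ and the rotations preserve each sector.

\section{Decay of a general state}\label{sdecay}

In any one direction there are many states that do not radiate, since \eqref{eO} needs a mode number that is excited on both sides. An example is $\alpha^\zeta_{-2}(\wt\alpha^\zeta_{-1})^2|0\rangle$ in the bosonic string. Rotations mix the mode numbers, however, and $E^\zeta+\wt E^\zeta$ maps this state to $2(\alpha^\zeta_{-1})^2(\wt\alpha^\zeta_{-1})^2|0\rangle$, which does radiate. We shall now show that no state above the lowest level of its sector can avoid radiating in all directions at once.

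\subsection{One chiral half}\label{schiral}

We first establish the following statement for $|v\rangle\in\HH_N$:
\be\label{elemma}
\text{if}\quad E^\zeta|v\rangle=0\quad\text{and}\quad a_1^A|v\rangle=0\ \text{ for all }A,\quad\text{then}\quad |v\rangle=0\ \text{ or }\ N=0\,.
\ee
For $p>0$ define $T_p=[\alpha_p^{\bz},E^\zeta]$. From \eqref{ealg} and \eqref{eE} we get
\be\label{eT}
T_p=L_p+p\sum_{n\neq0}\frac1n\,\alpha^\zeta_{-n}\alpha^{\bz}_{p+n}+p\,R_p^{\zeta\bz}\,.
\ee
There is no ordering ambiguity, since the mode numbers in each bilinear add up to $p\neq0$. Taking one more commutator, with $l>0$, we find
\be\label{eaT}
\begin{aligned}
[\alpha_l^I,T_1]&=l\,\alpha^I_{l+1}+\zeta^I\alpha^{\bz}_{l+1}-\frac{l}{l+1}\,\bz^I\alpha^\zeta_{l+1}\,,\\
[S_l,T_1]&=\left(l+\tfrac12+\tfrac12\gamma^{\zeta\bz}\right)S_{l+1}\,.
\end{aligned}
\ee
In the basis of definite charge this reads
\be\label{eladder}
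[a^A_l,T_1]=c^A_l\,a^A_{l+1}\,,\qquad c_l^A\neq0\,.
\ee
Indeed $c_l^A$ equals $l+1$ for $\alpha^{\bz}$, $l^2/(l+1)$ for $\alpha^\zeta$, $l$ for the neutral bosons, and $l$ or $l+1$ for the fermions.

Now let $|v\rangle$ satisfy the two conditions in \eqref{elemma}. It is annihilated by $E^\zeta$ and by $\alpha_1^{\bz}$, and hence by $T_1$. Eq.\,\eqref{eladder} then shows, by induction on $l$, that
\be\label{eall}
a_l^A|v\rangle=0\quad\text{for all }l>0\text{ and all }A\,.
\ee
In particular $\alpha_p^{\bz}|v\rangle=0$, so that $T_p|v\rangle=0$ for every $p>0$. Each oscillator bilinear in \eqref{eT}, including those inside $L_p$, contains a positive mode and therefore annihilates $|v\rangle$. What remains is $L_p^{\rm int}|v\rangle=0$. Thus $|v\rangle$ contains no oscillators and is an internal primary. This proves \eqref{elemma}.

The same argument applies with $\zeta$ and $\bz$ exchanged, and to the right movers.

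\subsection{Combining the left and right movers}\label{scombine}

We cannot apply \eqref{elemma} to each half separately. The two halves may be entangled, and only the sum $E^i+\wt E^i$ is a symmetry. We deal with this by isolating a component that is of highest weight on the left and of lowest weight on the right. The idea is borrowed from the familiar fact that such a vector generates the tensor product of two irreducible representations.

Fix a sector and a massive level with $N\geq1$ and $\wt N\geq1$. Define
\be
W=\left\{|\psi\rangle\in\HH_N\otimes\wt\HH_{\wt N}\ :\ O_1^{AB}g|\psi\rangle=0\ \text{ for all }A,B\text{ and }g\in{\rm Spin}(D)\right\}.
\ee
These are the states that cannot decay to the next lower level by emitting one of the particles of \S\ref{semit}. The subspace $W$ is rotationally invariant, so by \eqref{erot} it is preserved by $E^\zeta+\wt E^\zeta$ and by $E^{\bz}+\wt E^{\bz}$.

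Suppose that $W\neq0$. Let $\Pi_c$ project onto left moving charge $h=c$. Choose the largest $c$ for which $V=\Pi_cW$ is non-zero, so that $\Pi_{c+1}W=0$. The space $V$ has three properties.
\begin{enumerate}
\item For $|\psi\rangle\in W$ we have $0=\Pi_{c+1}(E^\zeta+\wt E^\zeta)|\psi\rangle=E^\zeta\,\Pi_c|\psi\rangle$. Hence $E^\zeta$ annihilates $V$.
\item For $|\psi\rangle\in W$ we have $\Pi_c(E^{\bz}+\wt E^{\bz})|\psi\rangle=\wt E^{\bz}\,\Pi_c|\psi\rangle$. Hence $\wt E^{\bz}$ by itself maps $V$ into $V$.
\item Each $O_1^{AB}$ carries a definite left moving charge and annihilates $W$. Hence it annihilates $V$.
\end{enumerate}
The operator $\wt E^{\bz}$ lowers the right moving charge, so it is nilpotent. By property 2 it annihilates some non-zero $|\chi\rangle\in V$. Together with property 1 this gives
\be\label{echi}
|\chi\rangle\in\ker E^\zeta\otimes\ker\wt E^{\bz}\,.
\ee
Since $N\geq1$, \eqref{elemma} says that the map $|v\rangle\mapsto\bigoplus_Aa_1^A|v\rangle$ is injective on $\ker E^\zeta$. Since $\wt N\geq1$, the corresponding right moving map is injective on $\ker\wt E^{\bz}$. The tensor product of injective linear maps is injective. Therefore $a_1^A\wt a_1^B|\chi\rangle\neq0$ for some $A$ and $B$, which contradicts property 3. We conclude that
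\be\label{eW}
W=0\qquad\text{whenever }N\geq1\text{ and }\wt N\geq1\,.
\ee
This is result 1. Different sectors lead to orthogonal final states, so the conclusion also holds for any state that has a non-zero component of this kind.

\subsection{Ten dimensional theories}\label{sten}

In type IIA and IIB theories $N=\wt N=\alpha'm^2/4$, so \eqref{eW} applies to every massive state. The same is true in the 26 dimensional bosonic string, where $N=\wt N=1+\alpha'm^2/4$.

In the heterotic theories we take the left movers to be bosonic. A state with lattice momentum $P$ has
\be
\frac{\alpha'm^2}{4}=\wt N=N+\frac{P^2}{2}-1\,,
\ee
so there are massive states with $N=0$. To deal with them we use the gauge group $G$. At a given mass, let $W_G$ be the space of states annihilated by $O_1^{AB}g$ for all $A$, $B$ and all $g\in{\rm Spin}(9)\times G$. A state outside $W_G$ can emit a massless particle, possibly a charged one, and drop by one level.

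The space $W_G$ is invariant under the maximal torus of $G$, so it is a direct sum of subspaces with definite $P$. By \eqref{eW} only those with $N=0$ can be non-zero. Hence $W_G$ is annihilated by the positive modes of the Cartan currents, which are the oscillators of the lattice bosons. But $W_G$ is invariant under all of $G$, and the conjugates of the Cartan subalgebra span the Lie algebra. It follows that the positive modes of \emph{all} the currents annihilate $W_G$, so that its states are primaries of the level one current algebra.

For $E_8\times E_8$ the only such primary is the vacuum. It would require $\wt N=-1$, so $W_G=0$. For ${\rm Spin}(32)/\mathbb Z_2$ there is also the spinor, with $P^2=4$ and $\wt N=1$. Thus the only massive states in ten dimensions that cannot decay to the next lower level by massless emission are those of the SO(32) spinor multiplet at $\alpha'm^2=4$. These are indeed stable, being the lightest states that are odd under the centre of the gauge group \cite{senNB}.

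\section{Poles of tree level amplitudes}\label{spoles}

By a \emph{chain} we shall mean a product $\Omega$ of operators $O_n^{AB}$, rotations and global gauge rotations, each applied in the rest frame of the state on which it acts. Suppose that $\Omega$ contains $l\geq1$ of the $O_n^{AB}$ and that
\be\label{echain}
\langle\chi|\Omega|\psi\rangle\neq0\,.
\ee
Then the tree amplitude of $\psi$, $\chi$ and the corresponding $l$ massless particles does not vanish identically. For $l=1$ this is just \eqref{eO}. For $l>1$, tree level factorization identifies \eqref{echain}, up to a non-zero constant, with the residue of the amplitude at the simultaneous pole in the $l-1$ intermediate channels of the chain. The inequality \eqref{echain} survives small changes in the directions of the massless particles, so we can take these to be generic and stay away from the poles in other channels. A meromorphic function with a non-zero residue is finite and non-zero at generic momenta.

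Now take a non-zero state $|\psi\rangle$ with $\alpha'm^2=4r>0$ in one of the theories of \S\ref{sten}. In the SO(32) theory we treat separately the two classes of states that are even and odd under the centre, and we begin with the even class. By \S\ref{sten} we can choose $g$, $A$ and $B$ such that $O_1^{AB}g|\psi\rangle$ is a non-zero state at level $r-1$. We apply the same result to this state, and continue. After $r$ steps we reach a non-zero massless state, which we take as $|\chi\rangle$. Hence \emph{every non-zero state at level $r$ has a non-zero tree amplitude with $r+1$ massless states.}

For a state in the odd class of the SO(32) theory the chain ends, after $r-1$ steps, on the stable spinor multiplet. If $r=1$ we use instead the chain $O_1^{AB}O_{-1}^{AB}$ with $A=B=3$, which is a positive operator. In either case $|\psi\rangle$ has a non-zero amplitude with massless states and one stable spinor. This spinor multiplet is among the special states of \cite{special}, so assumption (b) is proved in flat space.

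It will be useful to restate the result. Let $\mathcal P$ be the space of physical states at the given level, and let $n_p$ be its dimension. Each choice of the other external states and of their momenta makes the tree amplitude a linear functional on $\mathcal P$. We have shown that no non-zero vector is annihilated by all these functionals. Therefore
\be\label{espan}
\text{there are $n_p$ external configurations whose tree amplitudes form a basis of }\mathcal P^*.
\ee
Linear independence is an open condition, so their momenta may be taken to be generic. By CPT the same holds with incoming and outgoing states exchanged.

\section{All order results}\label{sall}

We now turn to loop corrections, and take $D+1\geq5$ to avoid infrared divergences. As in \cite{general}, loop statements about the bosonic string are formal because of the tachyon.

\subsection{Input from string field theory}\label{sinput}

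Fix a tree level mass $m>0$, take $k=(k^0,\vec0)$, and set
\be
x=k^2+m^2\,,\qquad\lambda=g_s^2\,.
\ee
Let $\CC^j$ be the space of off-shell states of momentum $k$ and ghost number $j$ that are annihilated by $b_0-\bar b_0$ and $L_0-\bar L_0$. On a supersymmetric side we use picture number $-1$ or $-\frac12$. We identify the spaces at different $k^0$ by means of the oscillator basis. In this section $L_0$ and $\bar L_0$ denote the covariant Virasoro generators, and $Q$ is the tree level BRST charge. We normalize $b\propto b_0+\bar b_0$ so that $\{Q,b\}=x$ at mass level $m$. We shall use the following known facts.
\begin{enumerate}
\item The 1PI action defines a corrected BRST charge $\wh Q=Q+O(\lambda)$ with $\wh Q^2=0$. The renormalized physical masses are the values of $-k^2$ at which $\wh Q\Phi=0$ has a solution in $\CC^2$ that is not of the form $\wh Q\Lambda$ \cite{sen1PI,senR,senSUSY}. The relation to the Siegel gauge definition of \cite{general} is given in \cite{sen1PI}.

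\item Consider an on-shell amplitude $\Gamma$ whose external states are divided into two groups, with total momenta $k$ and $-k$. After removing an overall power of $g_s$ it takes the form
\be\label{eGamma}
\Gamma=\wh\Gamma+\ell(\Phi)\,,\qquad \wh Q\Phi=J\,,\qquad\ell\circ\wh Q=0\,.
\ee
Here $\wh\Gamma$ is the part that is 1PI in the momentum $k$. The functional $\ell$ on $\CC^2$ and the source $J\in\CC^3$ are the truncated amplitudes of the two groups, with the picture changing zero mode of the Ramond propagator included in $J$. The field $\Phi$ is obtained by applying the full Siegel gauge propagator to the source. The last two equations in \eqref{eGamma} follow from the Ward identities of \cite{senSUSY}; see eqs.\,(2.7), (2.10) and (3.1) of \cite{senU}.

\item At $x=0$ the cohomology of $Q$ is concentrated at ghost numbers 2 and 3, and has dimension $n_p$ at each. The classes at ghost number 2 have representatives annihilated by $b$ \cite{zwiebach,BZ,witten}.
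\end{enumerate}

We call a quantity \emph{regular} if it is a formal power series in $x$ and $\lambda$. We choose the external momenta to be generic and to depend smoothly on $x$. Then $\wh Q$, $\wh\Gamma$, $\ell$ and $J$ have no poles at $x=0$, and following \cite{general,sen1PI} we treat them as regular. This framework does not resolve the branch points from thresholds that lie exactly at $x=0$, such as that of a level $m$ state together with a soft graviton. Our all order statements about poles share this limitation. It does not affect \S\ref{sdecay} or \S\ref{spoles}, the algebraic identity \eqref{emain} below, or the positivity of the one loop widths.

\subsection{Eliminating the unphysical and pure gauge states}\label{selim}

We now repeat the steps that led to \eqref{etoy}. This kind of elimination is a simple case of homological perturbation theory, whose use in string field theory is well established \cite{kajiura,konopka,matsunaga}. We give the details because we need the precise form of the answer.

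Let $Q_0$ be $Q$ at $x=0$. At mass level $m$, where the spaces are finite dimensional, choose a complement $U^j$ of $\ker Q_0$ in each $\CC^j$. By fact 3 we can write
\be\label{edec}
\CC^1=U^1\oplus Q_0U^0,\qquad \CC^2=\mathcal P\oplus U^2\oplus Q_0U^1,\qquad \CC^3=\mathcal P'\oplus U^3\oplus Q_0U^2,
\ee
where $\mathcal P$ and $\mathcal P'$ represent the cohomology and $b\,\mathcal P=0$. At all other mass levels $\{Q,b\}$ is invertible near $x=0$. There we use the same decomposition with $U^j=\ker b$, with $Q$ in place of $Q_0$, and with no $\mathcal P$ or $\mathcal P'$.

The component of $\wh Q$ that maps $U^j$ to $Q_0U^j$ is invertible at $x=\lambda=0$. It therefore has a regular inverse, given by a geometric series. Taking $j=1$, we can add to $\Phi$ a term $\wh Q\Lambda$ that removes its component in $Q_0U^1$. By \eqref{eGamma} this changes neither $\ell(\Phi)$ nor $\wh Q\Phi$. We may thus assume that $\Phi=\phi+\eta$ with $\phi\in\mathcal P$ and $\eta\in U^2$. Projecting $\wh Q\Phi=J$ onto $\mathcal P'$ and onto $Q_0U^2$ gives
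\be\label{eblock}
\wh Q_{PP}\,\phi+\wh Q_{PU}\,\eta=J_P\,,\qquad \wh Q_{UP}\,\phi+\wh Q_{UU}\,\eta=J_U\,,
\ee
where the subscripts label the blocks. At $x=\lambda=0$ the block $\wh Q_{UU}$ is invertible and the other three vanish. Eliminating $\eta$ we get
\be\label{eK}
K\phi=J_P-\wh Q_{PU}\wh Q_{UU}^{-1}J_U\,,\qquad K=\wh Q_{PP}-\wh Q_{PU}\wh Q_{UU}^{-1}\wh Q_{UP}\,.
\ee
The matrix $K$ is regular and has size $n_p\times n_p$.

At $\lambda=0$ we have $K=xZ(x)$, where $Z(0)$ is the $\mathcal P'$ component of $Q'=dQ/dx|_{x=0}$ acting on $\mathcal P$. Let us check that $Z(0)$ is invertible. Differentiating $Q^2=0$ shows that $Q'\phi$ is $Q_0$-closed for $\phi\in\mathcal P$. So $Z(0)\phi=0$ implies $Q'\phi=Q_0\xi$ for some $\xi$ at level $m$. Differentiating $\{Q,b\}=x$ gives $\{Q',b\}=1$. Using $b\phi=0$ we then find
\be
\phi=b\,Q'\phi=b\,Q_0\xi=-Q_0\,b\,\xi\,.
\ee
Thus $\phi$ is exact, and hence zero. Since $\mathcal P$ and $\mathcal P'$ have equal dimensions, $Z(0)$ is invertible.

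We can now define regular quantities $\Sigma$, $u$, $v$ and $\Gamma_{\rm reg}$ by
\be\label{edefs}
\begin{aligned}
&x-\Sigma=Z^{-1}K\,, &&\Gamma_{\rm reg}=\wh\Gamma+\ell\,\wh Q_{UU}^{-1}J_U\,,\\
&u=\ell|_{\mathcal P}-\ell\,\wh Q_{UU}^{-1}\wh Q_{UP}\,,\qquad &&v=Z^{-1}\bigl(J_P-\wh Q_{PU}\wh Q_{UU}^{-1}J_U\bigr)\,.
\end{aligned}
\ee
Here $\Sigma=O(\lambda)$. Substituting the solution of \eqref{eblock} into \eqref{eGamma} gives
\be\label{emain}
\Gamma=\Gamma_{\rm reg}+u\,(x-\Sigma)^{-1}v\,.
\ee
We have never divided by a difference of one loop masses, and we have assumed nothing about the unphysical masses or the order of any pole. Thus assumptions (a) and (c) play no role.

The zeroes of $\det(x-\Sigma)$ are precisely the renormalized physical masses. To see this, set $J=0$. Any solution of $\wh Q\Phi=0$ is gauge equivalent to one in $\mathcal P\oplus U^2$, and then $K\phi=0$. Conversely, if $K\phi=0$, then \eqref{eblock} determines a $\Phi$ with $\wh Q\Phi\in U^3$. Since $\wh Q$ is injective on $U^3$ and $\wh Q^2=0$, we get $\wh Q\Phi=0$. Finally, a non-zero $\Phi\in\mathcal P\oplus U^2$ is not pure gauge. Indeed, if $\Phi=\wh Q\Lambda$, we can shift $\Lambda$ by a $\wh Q$-exact term so that it lies in $U^1$. The vanishing of the $Q_0U^1$ component of $\Phi$ then forces $\Lambda=0$.

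\subsection{Renormalized masses from the S-matrix}\label{smasses}

Eq.\,\eqref{emain} shows that every pole near $x=0$ is a physical mass. We now prove the converse.

At $x=\lambda=0$, $u$ is the tree amplitude of the first group of external states with a physical state in $\mathcal P$. The residue $u\,v$ of the tree amplitude is also given by the usual sum over physical intermediate states. Since by \eqref{espan} the possible $u$ span $\mathcal P^*$, this identifies $v$ with the vector of tree amplitudes of the second group.

Choose $n_p$ configurations as in \eqref{espan} for each of the two groups. Let $\bG$ be the $n_p\times n_p$ matrix of the full amplitudes between them. In the ten dimensional theories at level $r$, its entries are $(2r+2)$-point massless amplitudes, apart from the odd class of the SO(32) theory. Eq.\,\eqref{emain} becomes
\be\label{ematrix}
\bG=\bG_{\rm reg}+\bu\,(x-\Sigma)^{-1}\bv\,.
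\ee
By \eqref{espan} the square matrices $\bu$ and $\bv$ are invertible at $x=\lambda=0$, so they have regular inverses. Hence $\bG$ has the same poles as $(x-\Sigma)^{-1}$, with the same orders.

We can rewrite \eqref{ematrix} as
\be
\bG=\bu\,(x-\Sigma)^{-1}\left\{1+(x-\Sigma)\,\bu^{-1}\bG_{\rm reg}\bv^{-1}\right\}\bv\,.
\ee
The matrix in braces equals the identity at $x=\lambda=0$. Taking determinants, we obtain
\be\label{edet}
\frac1{\det\bG}=\rho(x,\lambda)\,\det(x-\Sigma)\,,\qquad \rho\ \text{regular},\quad\rho(0,0)\neq0\,.
\ee
At $\lambda=0$ we have $\det(x-\Sigma)=x^{n_p}$. By the Weierstrass preparation theorem, \eqref{edet} therefore has exactly $n_p$ zeroes $x_j$, counted with multiplicity, that vanish as $\lambda\to0$. Each is a series in $\lambda$ or in a fractional power of $\lambda$. The renormalized squared masses are
\be
m_j^2=m^2-x_j\,,\qquad j=1,\dots,n_p\,.
\ee
This is result 3. All the masses at a given level, including those of degenerate states with the same quantum numbers, are determined by finitely many on-shell amplitudes. Since these amplitudes do not depend on the local coordinates \cite{special,sen1PI}, we also recover the known invariance of the masses.

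\subsection{Widths}\label{swidth}

Write $\Sigma=\lambda\Sigma_1+O(\lambda x,\lambda^2)$. The term $\wh Q_{PU}\wh Q_{UU}^{-1}\wh Q_{UP}$ in \eqref{eK} is of second order in $x$ and $\lambda$. Hence $\Sigma_1$ is the ordinary torus two point function of on-shell physical states. Setting $x=\lambda y$ gives
\be
\det(x-\Sigma)=\lambda^{n_p}\left\{\det(y-\Sigma_1)+O(\lambda)\right\},
\ee
so that $x_j=\lambda\sigma_j+o(\lambda)$, where the $\sigma_j$ are the eigenvalues of $\Sigma_1$. The one loop width of the $j$-th state is $\lambda\,{\rm Im}\,\sigma_j/m$.

By the cutting rules \cite{PS,senU}, $\langle\psi|(\Sigma_1-\Sigma_1^\dagger)|\psi\rangle/2i$ is a sum over physical two particle states of squared tree amplitudes, integrated over phase space. Every term is non-negative. We keep only the emission of a massless particle with a drop of one level. This channel is open, since the emitted energy is $2/(\alpha'm)>0$. Using \eqref{eO} we get
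\be\label{ebound}
{\rm Im}\,\langle\psi|\Sigma_1|\psi\rangle\ \geq\ C\int dg\,\sum_{A,B}\left\|O_1^{AB}g|\psi\rangle\right\|^2,
\ee
where $C>0$ depends only on the mass and the background. The integral is over ${\rm Spin}(D)$. In the ten dimensional heterotic theories we can also average over $G$, since the left hand side is gauge invariant.

The integrand in \eqref{ebound} is continuous and non-negative. By \S\ref{sten}, in ten dimensions it vanishes identically only if $|\psi\rangle$ belongs to the stable SO(32) spinor multiplet. That multiplet does not mix with the other states at its level, which are even under the centre. Taking $|\psi\rangle$ to be a normalized eigenvector of $\Sigma_1$, we conclude that
\be
{\rm Im}\,\sigma_j>0
\ee
for every other massive state of the type IIA, type IIB, $E_8\times E_8$ and SO(32) theories. This is the ten dimensional part of result 4.

\section{Generalizations to compactified theories}\label{sgen}

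Eq.\,\eqref{eW} was proved for all the backgrounds of \S\ref{sstates}. Starting from any massive state, we can therefore build a chain that ends either on a massless state or on a non-zero state at the lowest level of a sector. It remains to discuss massive states at the lowest level.

If the unexcited half is supersymmetric, these states are BPS. This is always the case in type II theory on a torus. There assumption (b) follows at once, and \eqref{ebound} shows that every non-BPS state has a positive one loop width. This completes result 4.

Suppose instead that the unexcited half is bosonic, so that its state space is one dimensional. For notational convenience we take it to be the right moving half, and write the lowest level as $\HH_s$. If $s=0$ and both halves are bosonic, it contains a single scalar and no further step is needed. In general we shall show that a chain connects any non-zero state in $\HH_s$ to a \emph{leading state}
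\be\label{elead}
(\alpha^\zeta_{-1})^s|w\rangle\,,\qquad|w\rangle\in\HH_0\,.
\ee

Let $Y\subset\HH_s$ be spanned by the states obtained from the given one by chains that return to the lowest level. Rotations act on $\HH_s$ through the left movers alone, so $E^\zeta Y\subset Y$. Absorption followed by emission, $O_n^{A'B}O_{-n}^{AB}$, acts as a non-zero multiple of $a_n^{A'}a_{-n}^A$. Hence $Y$ is also preserved by all the bilinears $a_{-n}^Aa_n^{A'}$ with $n>0$, and in particular by the number operator of each mode.

Choose a non-zero $|v\rangle\in Y$ of maximal charge $h$ that is an eigenvector of all these number operators. For every oscillator $a_n^A$ other than $\alpha_n^{\bz}$, the bilinear $\alpha^\zeta_{-n}a_n^A$ raises the charge and must annihilate $|v\rangle$. Since $\alpha^\zeta_{-n}$ is injective, $a_n^A|v\rangle=0$ for these oscillators. Thus
\be
|v\rangle=\prod_{n>0}(\alpha^\zeta_{-n})^{\nu_n}|w\rangle\,,
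\ee
where $|w\rangle$ contains no oscillators. The operator $E^\zeta$ also raises the charge. Using \eqref{eE} and $\zeta\cdot\zeta=0$, we therefore have
\be\label{eEv}
0=E^\zeta|v\rangle=\sum_{n,l>0}\frac1n\,\alpha^\zeta_{-n}\alpha^\zeta_{-l}\,\alpha^{\bz}_{n+l}|v\rangle+\sum_{n>0}\frac1n\,\alpha^\zeta_{-n}L_n^{\rm int}|v\rangle+R_0^{\zeta J}\alpha_0^J|v\rangle\,.
\ee
The three terms involve different monomials in the $\alpha^\zeta_{-n}$. The first increases the number of oscillators at fixed oscillator level, the second increases the oscillator level, and the third changes neither. So each must vanish. All the coefficients in the first term are positive, which forces $\nu_n=0$ for $n\geq2$. The second term gives $L_n^{\rm int}|w\rangle=0$ for $n>0$. Hence $|v\rangle$ has the form \eqref{elead}.

It follows from \S\ref{spoles} that every massive state has a non-zero tree amplitude with massless states and at most one BPS or leading state. If the chain contains no emission or absorption at all, we append $O_1^{AB}O_{-1}^{AB}$ with $A=B$ a real bosonic direction, as before.

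For the bosonic string on a torus, \eqref{elead} is the state of highest spin at its mass level with the given conserved momenta and windings. These are special states, by the counting argument in \S2 of \cite{special}. For the heterotic string the same is true when $|w\rangle$ is the vector polarized along $\zeta$, and the other choices of $|w\rangle$ give its superpartners. This proves assumption (b), and hence \eqref{espan}, for all toroidal compactifications. The derivation of \eqref{edet} then applies without change, with BPS and special states allowed among the external states.

For a general internal CFT of the bosonic string, our argument shows that one leading state per sector is enough to expose the whole spectrum. That state need not be special, so we do not claim assumption (b) in its original form there. We have also not treated superstrings with a general internal superconformal field theory, since the proof of \eqref{elemma} uses the free Green--Schwarz oscillators. Finally, \eqref{ebound} gives a positive lower bound on the widths at each level, but we have not determined how this bound depends on the mass.

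\end{document}
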